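\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of inverse modified scattering\\ for the Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every smooth compactly supported profile, of any size, is the modified scattering state of a solution of the three dimensional Vlasov--Poisson system. In self-similar coordinates, and with Amp\`ere's law in place of the Poisson equation, the problem becomes a transport equation whose vector field is integrable in time. It is solved by the iteration familiar from local existence theory. The polyhomogeneous expansions of Schlue--Taylor then follow by substitution, and uniqueness follows from the Gr\"onwall inequality.
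\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov--Poisson system governs the phase space density $f(t,x,p)\geq 0$ of a collisionless gas moving in its own electrostatic field. For $x,p\in\R^3$ it reads
\begin{equation}\label{eq:VP}
\partial_t f+p\cdot\nabla_x f+\nabla_x\phi\cdot\nabla_p f=0,
\qquad
\phi=\Delta^{-1}\varrho,
\qquad
\varrho(t,x)=\int_{\R^3}f(t,x,p)\,dp,
\end{equation}
where $\Delta^{-1}$ is convolution with $-1/(4\pi|x|)$. In the inverse scattering problem the data are prescribed at $t=\infty$. To a scattering state $f_\infty$ one associates
\begin{equation}\label{eq:phiinfty}
\varrho_\infty(p)=\int_{\R^3}f_\infty(y,p)\,dy,
\qquad
\phi_\infty=\Delta^{-1}\varrho_\infty,
\end{equation}
and one defines the \emph{profile} of a solution $f$ by
\begin{equation}\label{eq:profile}
g(t,y,p)=f\big(t,\,y+tp-\log t\,\nabla\phi_\infty(p),\,p\big).
\end{equation}
The purpose of this article is to simplify the proof of the following theorem, which is the main result of Schlue--Taylor \cite{ST} and goes back to Flynn--Ouyang--Pausader--Widmayer \cite{FOPW}.

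\begin{theorem}[Inverse modified scattering]\label{thm:main}
Let $f_\infty\colon\R^3\times\R^3\to[0,\infty)$ be smooth with compact support. Then, for some $T_0>0$, the system \eqref{eq:VP} has a smooth solution $f\geq0$ on $[T_0,\infty)\times\R^3\times\R^3$ whose profile satisfies
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}g(t,y,p)=f_\infty(y,p)\qquad\text{for all }y,p\in\R^3.
\end{equation}
\end{theorem}

The proof is contained in Section \ref{sec:existence}, and uses only the standard facts of Section \ref{sec:prelim}. The two other main results of \cite{ST} are also recovered. The first concerns the sums
\begin{equation}\label{eq:sums}
\begin{gathered}
f_{[K]}=\sum_{0\le l\le k\le K}\frac{(\log t)^l}{t^k}f_{k,l}\big(x-tp+\log t\,\nabla\phi_\infty(p),p\big),
\\
\varrho_{[K]}=\sum_{0\le l\le k\le K}\frac{(\log t)^l}{t^{k+3}}\varrho_{k,l}\Big(\frac xt\Big),
\qquad
\phi_{[K]}=\sum_{0\le l\le k\le K}\frac{(\log t)^l}{t^{k+1}}\phi_{k,l}\Big(\frac xt\Big),
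\qquad
\phi_{k,l}=\Delta^{-1}\varrho_{k,l}.
\end{gathered}
\end{equation}

\begin{theorem}[Polyhomogeneous expansions]\label{thm:exp}
There are smooth compactly supported functions $f_{k,l}$, $\varrho_{k,l}$, computed from $f_{0,0}=f_\infty$ and $\varrho_{0,0}=\varrho_\infty$ by an explicit recursion, such that the solution of Theorem \ref{thm:main} obeys, for every $K\geq0$ and uniformly in $t\geq T_0$, $x$ and $p$,
\[
|f-f_{[K]}|+t^2|\nabla\phi-\nabla\phi_{[K]}|+t^3|\varrho-\varrho_{[K]}|
\leq C(K,f_\infty)\Big(\frac{\log t}{t}\Big)^{K+1}.
\]
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uniq}
The solution of Theorem \ref{thm:main} is unique among classical solutions which satisfy \eqref{eq:limit} and whose profile is supported in a bounded set independent of $t$.
\end{theorem}

Quantitative statements, which contain the corresponding statements of \cite{ST}, are given in Section \ref{sec:precise}.

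\begin{remark}[Two corrections to the statements]\label{rmk:sign}
In the April 2024 version of \cite{ST}, the function $\varrho_\infty$ is defined with a minus sign, because a Jacobian is used there without its absolute value. The sign must be that of \eqref{eq:phiinfty}, as in \cite{FOPW,Big26}: the expansion with $K=0$ says that $\varrho_\infty(w)$ is the limit of $t^3\varrho(t,tw)\geq0$. Also, the potentials $\phi_{k,l}$ are called compactly supported in the introduction of \cite{ST}, though not in its precise statements. This fails for $\phi_\infty$ unless $f_\infty=0$, and is not claimed here.
\end{remark}

\subsection{Earlier scattering results and proofs}

Small Cauchy data give rise to global dispersing solutions, by Bardos--Degond \cite{BD}. These solutions scatter in the modified sense, by Choi--Kwon \cite{CK} and Ionescu--Pausader--Wang--Widmayer \cite{IPWW}, and admit polyhomogeneous expansions, by Bigorgne--Velozo Ruiz \cite{BVR}. We know of three treatments of the inverse problem for \eqref{eq:VP}.

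In \cite{FOPW}, a pseudo-conformal inversion is followed by a canonical transformation, obtained from a generating function. The field is estimated pointwise, by a decomposition of the Coulomb kernel into scales, and derivatives of the solution are estimated in weighted norms adapted to the Hessian of the new Hamiltonian. In \cite{ST}, the sums \eqref{eq:sums} are first shown to be approximate solutions, to an order $K$ which grows with the size of $f_\infty$. The remainder is estimated on finite time intervals, by a bootstrap argument with modified vector fields, and a limit is taken. Bigorgne \cite{Big26} estimates the profile $g$ in a hierarchy of weighted Sobolev norms, using bounds for velocity averages and weighted elliptic estimates, and constructs wave operators without loss of regularity near zero and near any given scattering solution. The works \cite{FOPW,Big26} allow data of finite regularity and unbounded support, which are not considered here. For other kinetic systems see \cite{Big23,HK,Hua}.

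The ingredients of the present proof have the following origins. The variables $(x/t,x-tp)$, and the observation that the continuity equation controls the field up to $t=\infty$, are taken from \cite{FOPW}, which is the closest earlier work. A shift of $x-tp$ by a function of $t$ and $x/t$ appears in the discussion of the forward problem in \cite{FOPW} and in a remark in \cite[Section 1.2]{ST}. Huang \cite{Hua} uses an analogous shift to construct wave operators for a one dimensional model. The use of $L^2$ estimates and the form of the expansions follow \cite{ST}, and expansions are improved one order at a time in \cite{BVR}. The iteration is the classical one for symmetric hyperbolic systems \cite{Kato,Majda}.

The contribution here is to take the integrated continuity equation as the \emph{definition} of the field, in coordinates in which the density is a plain integral, and in spaces on which the resulting operator is an orthogonal projection. The proof of Theorem \ref{thm:main} then needs no approximate solutions, modified vector fields, weights, kernel decompositions, or estimates for a nonlinear change of variables. It does not use the Cauchy theory for \eqref{eq:VP}.

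\subsection{Further remarks on the main results}

\begin{remark}[The attractive case]
Replacing $\Delta^{-1}$ by $-\Delta^{-1}$ throughout gives the same results for the gravitational system.
\end{remark}

\begin{remark}[Ellipticity]
The estimate for $\nabla^2\Delta^{-1}$ on $L^2$ is avoided by design in \cite{ST}, with hyperbolic field equations in mind. It is used here in the form of the boundedness of $\PP=\nabla\Delta^{-1}\dv$, and only to bound $n$ derivatives of the field by the time integral of $n$ derivatives of the current.
\end{remark}

\subsection{Overview of the proof}

Write $a=\nabla\phi_\infty$ and $\nabla\phi(t,x)=t^{-2}E(t,x/t)$. In the coordinates
\[
q=x-tp+\log t\,a(x/t),\qquad w=x/t,
\]
the solution becomes a function $h(t,q,w)$, and $E=\nabla\Delta^{-1}\int h\,dq$. On bounded sets, every coefficient of the Vlasov equation for $h$ is known in advance and is $O(t^{-2}(\log t)^2)$, with the exception of $(a-E)/t$. If $a-E$ is estimated by $h-f_\infty$ through the Poisson equation, this term produces a Gr\"onwall inequality with the nonintegrable kernel $C/t$. This is the obstacle which the approximate solutions of \cite{ST} are built to overcome.

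Conservation of charge gives a second formula for the field, namely Amp\`ere's law integrated from infinity:
\[
a-E(t)=\int_t^\infty\PP\Big(\int(q-\log\tau\,a)\,h(\tau)\,dq\Big)\frac{d\tau}{\tau^2}.
\]
The right hand side is $O(t^{-1}\log t)$ in $H^n$ whenever $h$ is merely \emph{bounded} in $H^n$. With this formula the kernel is integrable, and so $[T_0,\infty)$ behaves like a short time interval when $T_0$ is large, whatever the size of $f_\infty$.

Once the solution exists, $g$ and $E$ satisfy a pair of integral equations. Each substitution of an expansion into these equations gains a factor $t^{-1}\log t$ and costs one derivative. This gives Theorem \ref{thm:exp}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} collects standard inequalities and linear estimates, and Section \ref{sec:precise} contains the precise statements. Theorem \ref{thm:main} is proved in Section \ref{sec:existence}. The expansions are derived in Section \ref{sec:exp}, and the proofs of the precise statements are completed in Section \ref{sec:proofs}.

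\section{Preliminaries}\label{sec:prelim}

This section fixes notation and recalls the tools of local existence theory.

\subsection{Norms and constants}

Fix $B>0$ with $\supp f_\infty\subset\{z\in\R^6:|z|\leq B\}$, and let $\Omega=\{|z|<2B\}\subset\R^6$. The norm $\|\cdot\|_n$ is that of $H^n(\Omega)$ for functions of six variables, and that of $H^n(\R^3)$ for functions of three variables. The same convention applies to $L^\infty$ and $C^n$ norms. Set
\[
\|h\|_{n,t}=\sup_{\tau\geq t}\|h(\tau)\|_n,
\qquad
M=1+\|f_\infty\|_7,
\qquad
\eps(t)=\frac{\log t}{t}.
\]
Constants $C$ depend only on $B$, and constants $C_n$ only on $B$ and $n$. The symbol $\F_n$ denotes any quantity $A(\|f_\infty\|_n+\|f_\infty\|_n^A)$, where $A\geq1$ depends only on $B$ and on the orders of differentiation and expansion under consideration. All of these may change from line to line.

The time $T_0$ is any number such that
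\begin{equation}\label{eq:T0}
T_0\geq8,\qquad M^2\int_{T_0}^\infty\eps(t)^2\,dt\leq c.
\end{equation}
Here $c\in(0,1]$ depends only on $B$, and will be decreased finitely many times. Since $(\log t)^2/t\leq\int_t^\infty\eps^2\,d\tau$, one also has $M^2(\log t)^2/t\leq c$ for $t\geq T_0$.

\subsection{Functional inequalities}

A function $F$ on $\R^3$, regarded as a function of the last three variables on $\Omega$, has $H^n(\Omega)$ norm at most $C\|F\|_n$. If $G(q,w)$ has compact support in $\Omega$, then $\|\int G\,dq\|_n\leq C\|G\|_n$ by Cauchy--Schwarz, and $\|G\|_n^2\leq C_n\|G\|_0\|G\|_{2n}$ by integration by parts. The Sobolev embeddings $H^2(\R^3)\subset L^\infty$ and $H^4(\Omega)\subset L^\infty$ are used freely.

Moser's inequality states that, for $F,G\in H^n\cap L^\infty$ and $|I|+|J|\leq n$,
\begin{equation}\label{eq:Moser}
\|\partial^IF\,\partial^JG\|_0\leq C_n\big(\|F\|_{L^\infty}\|G\|_n+\|F\|_n\|G\|_{L^\infty}\big).
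\end{equation}
See \cite[Chapter 13, Section 3]{Tay} for Euclidean space. The case of $\Omega$ follows by means of an extension operator bounded on both $H^n$ and $L^\infty$ \cite[Chapter VI]{Stein}. In particular $H^n$ is an algebra for $n\geq4$.

The Gr\"onwall inequality is used in the following form. If $v\geq0$ is bounded, $\kappa\geq0$ is integrable, $b\geq 0$ is constant, and $v(t)\leq b+\int_t^\infty\kappa v\,d\tau$ on $[T,\infty)$, then $v(t)\leq b\exp\int_t^\infty\kappa\,d\tau$.

\subsection{Elliptic and transport estimates}

The kernel of $\nabla\Delta^{-1}$ lies in $L^1+L^2$, and $\PP=\nabla\Delta^{-1}\dv$ is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. Young's inequality and Plancherel's theorem therefore give
\begin{equation}\label{eq:elliptic}
\|\nabla\Delta^{-1}\sigma\|_n\leq C\|\sigma\|_n\quad\text{if }\supp\sigma\subset\{|w|\leq2B\},
\qquad\qquad
\|\PP J\|_n\leq\|J\|_n.
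\end{equation}
In particular $a:=\nabla\phi_\infty$ satisfies
\begin{equation}\label{eq:a}
\|a\|_n\leq C\|f_\infty\|_n,\qquad\|a\|_{C^n}\leq C_n\|f_\infty\|_{n+2}.
\end{equation}

Let $\mathcal X$ be the set of functions $h$ on $[T_0,\infty)\times\R^6$ such that $0\leq h\leq\|f_\infty\|_{L^\infty}$, $\supp h(t)\subset\{|z|\leq 5B/4\}$ and, in every $H^n$, the map $t\mapsto h(t)$ is continuous and tends to $f_\infty$ as $t\to\infty$.

\begin{proposition}[Linear transport from infinity]\label{prop:transport}
Let $V(t)$, for $t\geq T_0$, be a divergence free vector field on $\Omega$ which, in every $H^n$, is continuous in $t$ and $O(\eps^2)$. Suppose that $\int_{T_0}^\infty\|V\|_{L^\infty}dt\leq B/4$. Then $\partial_th+V\cdot\nabla h=0$ has a solution $h\in\mathcal X$, and for all $n\geq1$,
\begin{equation}\label{eq:energy}
\|h\|_{n,t}\leq\|f_\infty\|_n+C_n\int_t^\infty\big(\|V\|_6\|h\|_n+\|V\|_n\|h\|_6\big)\,d\tau.
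\end{equation}
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $\{|z|\leq3B/2\}$. In the time variable $s=t^{-1/2}$ the field $\chi V$ becomes $-2t^{3/2}\chi V$, which extends continuously by zero to $s=0$, together with all its spatial derivatives. Its flow $Z_s$, with $Z_0=\mathrm{id}$, consists of smooth diffeomorphisms of $\R^6$ which move points by at most $B/4$. Hence $h(t)=f_\infty\circ Z_s^{-1}$ lies in $\mathcal X$ and solves the equation. As $\dv V=0$,
\begin{equation}\label{eq:identity}
\frac{d}{dt}\|h\|_n^2=-2\sum_{|I|\leq n}\int\partial^Ih\;[\partial^I,V\cdot\nabla]h\,dz.
\end{equation}
By \eqref{eq:Moser} at order $n-1$, applied to $\nabla V$ and $\nabla h$, each commutator has $L^2$ norm at most $C_n(\|V\|_6\|h\|_n+\|V\|_n\|h\|_6)$. Integration from infinity gives \eqref{eq:energy}.
\end{proof}

\begin{proposition}[$L^2$ estimate for differences]\label{prop:difference}
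Let $h,h'$ be $C^1$ functions, supported in $\Omega$, which are transported by $C^1$ divergence free fields $V,V'$ respectively. If $\|h(t)-h'(t)\|_0\to0$ as $t\to\infty$, then
\[
\|h-h'\|_{0,t}\leq\int_t^\infty\|V-V'\|_0\|\nabla h\|_{L^\infty}\,d\tau.
\]
\end{proposition}

\begin{proof}
Multiply $(\partial_t+V'\cdot\nabla)(h-h')=(V'-V)\cdot\nabla h$ by $h-h'$ and integrate.
\end{proof}

\section{Precise versions of the main results}\label{sec:precise}

In the following, $f_\infty$ is as in Theorem \ref{thm:main} and $T_0$ is as in \eqref{eq:T0}. Thus $T_0$ depends only on $B$ and $\|f_\infty\|_7$, and not on $N$ or $K$.

\begin{theorem}[Inverse modified scattering --- precise version]\label{thm:main2}
The system \eqref{eq:VP} has a smooth solution $f\geq0$ on $[T_0,\infty)\times\R^3\times\R^3$ whose profile satisfies, for all $N\geq6$ and $t\geq T_0$,
\begin{gather}
\|g(t)-f_\infty\|_N+\|g(t)-f_\infty\|_{C^{N-4}}\leq\F_{N+4}\,\eps(t),
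\label{eq:rate}
\\
\supp g(t)\subset\Omega\cap\{|y|\leq B+\|f_\infty\|_3\}.
\label{eq:support}
\end{gather}
\end{theorem}

The vector fields $L_i=t\partial_{x^i}+\partial_{p^i}+\eps\,\partial_i a(p)\cdot\nabla_p$ of \cite{ST} appear in the next statement only to make the comparison direct.

\begin{theorem}[Polyhomogeneous expansions --- precise version]\label{thm:exp2}
The functions $f_{k,l}$ and $\varrho_{k,l}$ defined in Section \ref{subsec:coefficients} are smooth and supported in the closed balls of radius $B$, and $\|f_{k,l}\|_N+\|\varrho_{k,l}\|_N+\|\nabla\phi_{k,l}\|_N\leq\F_{N+k}$ for $N\geq6$. For all $N\geq6$, $K\geq0$ and $t\geq T_0$, the solution of Theorem \ref{thm:main2} satisfies
\begin{align}
\sum_{|I|+|J|\leq N}\big\|L^I(t^{-1}\partial_p)^J(f-f_{[K]})\big\|_{L^2(\R^6)}
&\leq\F_{N+K+4}^2\,\eps^{K+1},
\label{eq:fexp}
\\
\sum_{|I|\leq N}\Big(t^{\frac32}\big\|(t\partial_x)^I(\varrho-\varrho_{[K]})\big\|_{L^2(\R^3)}
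+t^{\frac12}\big\|(t\partial_x)^I\nabla(\phi-\phi_{[K]})\big\|_{L^2(\R^3)}\Big)
&\leq\F_{N+K+4}\,\eps^{K+1}.
\label{eq:fieldexp}
\end{align}
Estimate \eqref{eq:fexp} also holds in $L^\infty$ for $|I|+|J|\leq N-4$. Estimate \eqref{eq:fieldexp} also holds in $L^\infty$ for $|I|\leq N-2$, with $t^3,t^2$ in place of $t^{3/2},t^{1/2}$.
\end{theorem}

\begin{theorem}[Uniqueness --- precise version]\label{thm:uniq2}
Let $f'$ be a $C^1$ solution of \eqref{eq:VP} for $t\geq T$, where $T\geq T_0$. Suppose that its profile $g'(t)$ is supported in a bounded set independent of $t$, and tends to $f_\infty$ either pointwise or in $L^2$. Then $f'$ agrees with the solution of Theorem \ref{thm:main2} for $t\geq T$.
\end{theorem}

With the sign of Remark \ref{rmk:sign}, these statements contain Theorems 3.1, 3.3 and 3.4 of \cite{ST}. There the rate in \eqref{eq:rate} is $(\log t)^2/t$, the expansions use $N+2K+4$ derivatives of $f_\infty$, and uniqueness requires agreement with $f_{[K]}$ to high order. Uniqueness without such a requirement is already known from \cite{FOPW}.

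\section{Existence of the solution}\label{sec:existence}

The system is rewritten in Sections \ref{subsec:coordinates} and \ref{subsec:Ampere}, and solved in Section \ref{subsec:iteration}.

\subsection{Self-similar coordinates}\label{subsec:coordinates}

Define
\begin{equation}\label{eq:coordinates}
w=\frac xt,\qquad u=x-tp,\qquad q=u+\log t\,a(w),\qquad h(t,q,w)=f(t,x,p).
\end{equation}
For each $t$, the map $(x,p)\mapsto(q,w)$ is a linear map of determinant $\pm1$ followed by a shear, and so is a volume preserving diffeomorphism. At fixed $x$ one has $dp=t^{-3}dq$. Hence $\varrho(t,x)=t^{-3}\sigma(t,w)$ and $\nabla\phi(t,x)=t^{-2}E(t,w)$, where
\begin{equation}\label{eq:Poisson}
E=\nabla\Delta^{-1}\sigma,\qquad\sigma=\int h\,dq.
\end{equation}
Along the characteristics $\dot x=p$, $\dot p=t^{-2}E$, one has $\dot w=-t^{-2}u$ and $\dot u=-t^{-1}E$. The Vlasov equation is therefore equivalent to
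\begin{equation}\label{eq:Vlasov}
\partial_th+V_E\cdot\nabla_{q,w}h=0,
\qquad
V_E=\Big(\frac{a-E}{t}-\frac{\log t}{t^2}(u\cdot\nabla)a,\ -\frac{u}{t^2}\Big),
\end{equation}
where $a$ and $E$ are evaluated at $w$, and $u=q-\log t\,a(w)$. The field $V_E$ is divergence free for \emph{any} function $E(t,w)$, since its two components contribute $-t^{-2}\log t\dv a$ and $t^{-2}\log t\dv a$.

\subsection{Amp\`ere's law}\label{subsec:Ampere}

For $h$ supported in $\Omega$, and bounded and continuous with values in $L^2$, define
\begin{equation}\label{eq:Ampere}
E[h](t)=a-\int_t^\infty\PP\Big(\int uh\,dq\Big)(\tau)\,\frac{d\tau}{\tau^2},
\qquad
V[h]=V_{E[h]}.
\end{equation}

\begin{proposition}[Amp\`ere's law and the Poisson equation]\label{prop:Ampere}
Let $h$ be a $C^1$ solution of \eqref{eq:Vlasov}, for an arbitrary $C^1$ function $E(t,w)$. If $h$ is supported in $\Omega$ and $h(t)\to f_\infty$ in $L^2$, then $\nabla\Delta^{-1}\int h\,dq=E[h]$.
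\end{proposition}

\begin{proof}
Integrating $\partial_th+\dv(hV_E)=0$ in $q$ removes the term containing $E$, and leaves $\partial_t\sigma=t^{-2}\dv\int uh\,dq$ for $\sigma=\int h\,dq$. Integrate over $[t,T]$, apply $\nabla\Delta^{-1}$, and let $T\to\infty$. By \eqref{eq:elliptic}, $\nabla\Delta^{-1}\sigma(T)\to a$ in $L^2$.
\end{proof}

Thus it suffices to solve $\partial_th+V[h]\cdot\nabla h=0$ in $\mathcal X$. The next proposition contains the only estimates specific to the problem.

\begin{proposition}[The vector field is integrable in time]\label{prop:V}
For $h\in\mathcal X$ and $n\geq6$,
\begin{equation}\label{eq:Vhigh}
\|V[h](t)\|_n\leq C_nM\eps^2\big(1+\|f_\infty\|_{n+1}+\|h\|_{n,t}\big).
\end{equation}
For any $h,h'$ as in \eqref{eq:Ampere},
\begin{equation}\label{eq:Vlow}
\|V[h](t)-V[h'](t)\|_0\leq CM\eps^2\|h-h'\|_{0,t}.
\end{equation}
\end{proposition}

\begin{proof}
The functions $a$, $\nabla a$ and $h\in\mathcal X$ are bounded by $CM$. Inserting $u=q-\log t\,a$ and using \eqref{eq:Moser} and \eqref{eq:a} gives
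\[
\|u\|_n+\|(u\cdot\nabla)a\|_n+\|uh\|_n\leq C_nM\log t\,\big(1+\|f_\infty\|_{n+1}+\|h\|_n\big).
\]
By \eqref{eq:elliptic}, $\|a-E[h](t)\|_n\leq C\int_t^\infty\tau^{-2}\|uh\|_n\,d\tau$. Since $\int_t^\infty\tau^{-2}\log\tau\,d\tau\leq2\eps(t)$, this proves \eqref{eq:Vhigh}. The difference $V[h]-V[h']$ equals $t^{-1}(E[h']-E[h],0)$, and \eqref{eq:Vlow} follows in the same way from $\|u\|_{L^\infty}\leq CM\log t$.
\end{proof}

\subsection{The iteration: the proof of Theorem \ref{thm:main}}\label{subsec:iteration}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $h_0(t)=f_\infty$, and let $h_{m+1}\in\mathcal X$ be the solution of
\[
\partial_th_{m+1}+V[h_m]\cdot\nabla h_{m+1}=0
\]
given by Proposition \ref{prop:transport}.

\medskip\noindent\textbf{The iterates are defined and bounded in $H^6$:}
Suppose that $h_m\in\mathcal X$ and $\|h_m\|_{6,T_0}\leq2\|f_\infty\|_6$, as is true for $m=0$. By \eqref{eq:Vhigh} and \eqref{eq:T0},
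\begin{equation}\label{eq:V6}
\|V[h_m]\|_6\leq CM^2\eps^2,\qquad\int_{T_0}^\infty\|V[h_m]\|_6\,dt\leq Cc.
\end{equation}
For small $c$, Proposition \ref{prop:transport} applies and gives $\|h_{m+1}\|_{6,T_0}\leq\|f_\infty\|_6+\frac12\|h_{m+1}\|_{6,T_0}$. The bound therefore holds for all $m$.

\medskip\noindent\textbf{The iterates are bounded in every $H^n$:}
Fix $n\geq6$ and $m$, and let $v(t)=\max_{j\leq m}\|h_j\|_{n,t}$. By \eqref{eq:energy}, \eqref{eq:Vhigh} and the previous step,
\[
v(t)\leq\|f_\infty\|_n+C_nM^2\int_t^\infty\eps^2\big(\|f_\infty\|_{n+1}+v\big)\,d\tau.
\]
The Gr\"onwall inequality gives, with no further condition on $T_0$,
\begin{equation}\label{eq:hbound}
\|h_m\|_{n,T_0}\leq C_n\|f_\infty\|_{n+1}.
\end{equation}

\medskip\noindent\textbf{The iterates converge:}
By Proposition \ref{prop:difference}, \eqref{eq:Vlow} and $\|\nabla h_m\|_{L^\infty}\leq CM$,
\[
\|h_{m+1}-h_m\|_{0,T_0}\leq Cc\,\|h_m-h_{m-1}\|_{0,T_0}.
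\]
For small $c$ the sequence is Cauchy in $L^2$, uniformly in $t$. By \eqref{eq:hbound} and interpolation the same is true in every $H^n$. The limit $h$ lies in $\mathcal X$, and $V[h_m]\to V[h]$ in every $H^n$, uniformly in $t$, by \eqref{eq:Ampere}. Hence $h$ satisfies \eqref{eq:V6} and \eqref{eq:hbound}, and solves \eqref{eq:Vlasov} with $E=E[h]$. The equations
\[
\partial_th=-V_E\cdot\nabla h,\qquad\partial_tE=t^{-2}\,\PP\int uh\,dq
\]
show inductively that $h$ and $E$ are $C^k$ in $t$, with values in every $H^n$, for each $k$. By Proposition \ref{prop:Ampere} the Poisson equation \eqref{eq:Poisson} holds. Thus \eqref{eq:coordinates} defines a smooth solution $f\geq0$ of \eqref{eq:VP}.

\medskip\noindent\textbf{The scattering state is attained:}
The point $(y+tp-\log t\,a(p),p)$ has coordinates $(q,w)=\Phi_t(y,p)$, where
\begin{equation}\label{eq:Phi}
\Phi_t(y,p)=\Big(y+\log t\,\big[a(p+u/t)-a(p)\big],\ p+u/t\Big),
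\qquad u=y-\log t\,a(p).
\end{equation}
So $g(t)=h(t)\circ\Phi_t$. Since $a$ is Lipschitz, $\Phi_t(y,p)\to(y,p)$ as $t\to\infty$. Since $h(t)\to f_\infty$ uniformly, \eqref{eq:limit} follows.
\end{proof}

\section{Polyhomogeneous expansions}\label{sec:exp}

In this section the solution just constructed is expanded in the variables $(y,p)$, in which $u=y-\log t\,a(p)$ and $w=p+u/t$. Losses of derivatives are now harmless. Throughout, $n\geq6$ and $t\geq T_0$.

\subsection{Integral equations for the profile and the field}

\begin{proposition}[Bounds for the profile]\label{prop:g}
The profile $g(t)$ is supported in $\{|z|\leq3B/2\}$, and $\|g(t)\|_n+\|E(t)\|_n\leq\F_{n+3}$.
\end{proposition}

\begin{proof}
The bound for $E$ follows from \eqref{eq:Poisson}, \eqref{eq:elliptic} and \eqref{eq:hbound}. The map $\Phi_t$ is a composition of volume preserving diffeomorphisms. If $(q,w)=\Phi_t(y,p)$, then
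\begin{equation}\label{eq:displacement}
w-p=\frac ut,\qquad q-y=\eps\int_0^1(u\cdot\nabla)a\Big(p+\frac{\theta u}{t}\Big)\,d\theta.
\end{equation}
On the support of $h$ one has $|u|=|q-\log t\,a(w)|\leq CM\log t$, and so $|w-p|+|q-y|\leq Cc\leq B/4$. This gives the support property. By \eqref{eq:displacement} and \eqref{eq:a}, $\|\Phi_t\|_{C^n}\leq C_n+\F_{n+3}$. The bound for $g=h\circ\Phi_t$ now follows from the chain rule and \eqref{eq:hbound}.
\end{proof}

For $0\leq\theta\leq1$, a function $F$ on $\R^3$, and $G\in C_c^\infty(\Omega)$, define $S_\theta F$ and its adjoint $S_\theta^*G$ by
\[
S_\theta F(y,p)=F\Big(p+\frac{\theta u}{t}\Big),
\qquad
\int_{\R^3}F\,S_\theta^*G\,dw=\int_\Omega G\,S_\theta F\,dy\,dp,
\]
and write $S=S_1$. As $\Phi_t$ preserves volume, $\int uh\,dq=S^*(ug)$. Thus \eqref{eq:Ampere} reads
\begin{equation}\label{eq:Eint}
E(t)=a-\int_t^\infty\PP\,S^*\Big(\frac{ug}{\tau}\Big)\frac{d\tau}{\tau}.
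\end{equation}
Along characteristics, $\dot p=t^{-2}SE$ and $\dot u=-t^{-1}SE$, while $y=u+\log t\,a(p)$. The Vlasov equation is therefore $t\partial_tg+U\cdot\nabla g=0$ or, in view of \eqref{eq:limit},
\begin{equation}\label{eq:gint}
g(t)=f_\infty+\int_t^\infty U\cdot\nabla g\,\frac{d\tau}{\tau},
\qquad
U=\Big(a-SE+\eps\,(SE\cdot\nabla)a,\ \frac1tSE\Big),
\end{equation}
where $a$ is now evaluated at $p$.

\begin{proposition}[Taylor expansions of $S$ and $S^*$]\label{prop:S}
Uniformly in $t$ and $\theta$, the operators $S_\theta$ and $S_\theta^*$ have norm at most $C_n+\F_{n+3}$ with respect to $\|\cdot\|_n$. For $j\geq1$,
\begin{align}
SF&=\sum_{|I|<j}\frac{u^I}{I!\,t^{|I|}}\,\partial^IF(p)
+\frac{j}{t^j}\sum_{|I|=j}\frac{u^I}{I!}\int_0^1(1-\theta)^{j-1}S_\theta\partial^IF\,d\theta,
\label{eq:TaylorS}
\\
S^*G&=\sum_{|I|<j}\frac{(-\partial)^I}{I!\,t^{|I|}}\int u^IG\,dy
+\frac{j}{t^j}\sum_{|I|=j}\frac{(-\partial)^I}{I!}\int_0^1(1-\theta)^{j-1}S_\theta^*(u^IG)\,d\theta.
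\label{eq:TaylorSstar}
\end{align}
\end{proposition}

\begin{proof}
One has $|\nabla_p(u/t)|\leq\eps\|\nabla a\|_{L^\infty}\leq Cc\leq\frac12$. For each $y$, the map $p\mapsto p+\theta u/t$ is thus a diffeomorphism of $\R^3$ with Jacobian between $1/8$ and $27/8$. If $P(y,\cdot)$ is its inverse, then
\[
S_\theta^*G(w)=\int G\big(y,P(y,w)\big)\det\nabla_wP(y,w)\,dy.
\]
The derivatives of $p+\theta u/t$ and of $P$, of orders $1$ to $n+1$, are bounded by polynomials in $\|a\|_{C^{n+1}}\leq\F_{n+3}$. The operator bounds follow from the chain rule and this change of variables, since $y$ ranges over a bounded set. Formula \eqref{eq:TaylorS} is Taylor's theorem, and \eqref{eq:TaylorSstar} is its adjoint.
\end{proof}

\subsection{The coefficients}\label{subsec:coefficients}

The coefficient of $t^{-k}$ in each expansion will be a polynomial in $\lambda=\log t$. For a polynomial $Q(\lambda)$ and $k\geq1$,
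\begin{equation}\label{eq:Ik}
\int_t^\infty\frac{Q(\log\tau)}{\tau^k}\frac{d\tau}{\tau}=\frac{(\I_kQ)(\log t)}{t^k},
\qquad\text{where}\quad
\I_k=\sum_{i\geq0}k^{-i-1}\partial_\lambda^i.
\end{equation}
The operator $\I_k$ preserves degrees. In particular $\int_t^\infty\eps^k\,d\tau/\tau\leq C_k\,\eps(t)^k$.

Put $u=y-\lambda a(p)$, $g_0=f_\infty$, $\sigma_0=\varrho_\infty$ and $E_0=\Psi_0=a$. For $k\geq1$ define, in the order written,
\begin{equation}\label{eq:recursion}
\begin{gathered}
J_k=\sum_{|I|+i=k-1}\frac{(-\partial_p)^I}{I!}\int u^Iu\,g_i\,dy,
\qquad
\sigma_k=-\I_k\dv J_k,
\qquad
E_k=\nabla\Delta^{-1}\sigma_k,
\\
\Psi_k=\sum_{|I|+i=k}\frac{u^I}{I!}\,\partial^IE_i(p),
\qquad
U_k=\big(\lambda(\Psi_{k-1}\cdot\nabla)a-\Psi_k,\ \Psi_{k-1}\big),
\qquad
g_k=\I_k\sum_{i=1}^kU_i\cdot\nabla g_{k-i}.
\end{gathered}
\end{equation}
By induction on $k$, using \eqref{eq:elliptic} and the algebra property of $H^n$, each of these is a polynomial in $\lambda$ of degree at most $k$, whose coefficients have $H^n$ norm at most $\F_{n+k}$. Moreover $g_k$ is supported in $\supp f_\infty$, and $\sigma_k$ in $\{|p|\leq B\}$. The functions $f_{k,l}$ and $\varrho_{k,l}$ are defined by
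\[
g_k=\sum_{l=0}^k\lambda^lf_{k,l},\qquad\sigma_k=\sum_{l=0}^k\lambda^l\varrho_{k,l}.
\]

\subsection{Estimates for the remainders}

Write $g_{<j}=\sum_{k<j}t^{-k}g_k$, evaluated at $\lambda=\log t$, and similarly for the other sequences, with $J_0=0$ and $U_0=0$. The notation $R=O_j$ means that
\[
\|R(t)\|_n\leq\F_{n+j+3}\,\eps^j\qquad\text{for all }n\geq6,\ t\geq T_0.
\]
It is designed so that one factor of $\eps$ pays for one derivative: if $R=O_j$, then $\eps R$ and $\eps\nabla R$ are $O_{j+1}$. Since $\|u/t\|_n\leq(C_n+\F_n)\eps$, a factor $u/t$ counts as a factor $\eps$.

\begin{proposition}[Expansions of $E$ and $g$]\label{prop:remainder}
For every $j\geq0$,
\begin{equation}\label{eq:remainder}
E-E_{<j+1}=\eps\,O_j,
\qquad
\|g-g_{<j+1}\|_n\leq\F_{n+j+4}^2\,\eps^{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
The proof is by induction on $j$. Proposition \ref{prop:g} (for $i=0$) and the earlier cases of \eqref{eq:remainder} give
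\[
g=g_{<i}+O_i,\qquad E=E_{<i}+O_i,\qquad\text{for }0\leq i\leq j.
\]

\noindent\textbf{The field:}
Apply \eqref{eq:TaylorSstar} to $G=ug/t$, and in the term indexed by $I$, with $|I|<j$, insert $g=g_{<j-|I|}+O_{j-|I|}$. In the Taylor remainder use $g=O_0$ and the bound for $S_\theta^*$. Each error consists of $|I|$ derivatives and $|I|+1$ factors of $u/t$ acting on $O_{j-|I|}$. Therefore
\[
S^*(ug/t)=J_{<j+1}+\eps\,O_j.
\]
For $j=0$ this is simply the bound for $S^*$. Since $E_k=-\I_k\PP J_k$ for $k\geq 1$, the first part of \eqref{eq:remainder} follows from \eqref{eq:Eint} and \eqref{eq:Ik}. In particular $E=E_{<j+1}+O_{j+1}$.

\medskip\noindent\textbf{The vector field:}
For $i\leq j+1$, apply \eqref{eq:TaylorS} at order $i$ to $E$, and insert $E=E_{<i-|I|}+O_{i-|I|}$ in the same way. This gives $SE=\Psi_{<i}+O_i$, the case $i=0$ being the bound for $S$. Use $i=j+1$ for the first occurrence of $SE$ in \eqref{eq:gint}, and $i=j$ for the other two. The terms $a$ and $\Psi_0$ cancel, and
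\[
U=U_{<j+1}+O_{j+1}.
\]

\noindent\textbf{The profile:}
There is the identity
\[
U\cdot\nabla g-\sum_{k=1}^jt^{-k}\sum_{i=1}^kU_i\cdot\nabla g_{k-i}
=(U-U_{<j+1})\cdot\nabla g+\sum_{i=1}^jt^{-i}U_i\cdot\nabla(g-g_{<j+1-i}).
\]
The $H^n$ norm of the right hand side is at most
\[
\F_{n+j+4}\,\eps^{j+1}\F_{n+4}+\sum_{i=1}^j\F_{n+i}\,\eps^i\,\F_{n+j+5-i}\,\eps^{j+1-i}\leq\F_{n+j+4}^2\,\eps^{j+1}.
\]
The second part of \eqref{eq:remainder} follows from \eqref{eq:gint} and \eqref{eq:Ik}.
\end{proof}

\section{The proof of the precise statements}\label{sec:proofs}

It remains to return to the original variables, to refine the bound on the support, and to prove uniqueness.

\begin{proof}[Proof of Theorems \ref{thm:exp2} and \ref{thm:exp}]
The properties of the coefficients were shown in Section \ref{subsec:coefficients}. By \eqref{eq:sums}, and since $\dv E=\sigma$ and $\dv E_k=\sigma_k$,
\begin{gather*}
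(f-f_{[K]})(t,x,p)=(g-g_{<K+1})(t,y,p),
\\
t^2\nabla(\phi-\phi_{[K]})(t,x)=(E-E_{<K+1})(t,w),
\qquad
t^3(\varrho-\varrho_{[K]})(t,x)=\dv(E-E_{<K+1})(t,w).
\end{gather*}
As $t\partial_x=\partial_w$ and $dx=t^3dw$, estimate \eqref{eq:fieldexp} follows from \eqref{eq:remainder} with $j=K$ and $n=N+1$. The change of variables $(x,p)\mapsto(y,p)$ preserves volume, and transforms $L_i$ and $t^{-1}\partial_{p^i}$ into
\[
\partial_{p^i}+\eps\,\partial_ia\cdot\nabla_p+\frac{(\log t)^2}{t}\big((\partial_ia\cdot\nabla)a\big)\cdot\nabla_y
\qquad\text{and}\qquad
-\partial_{y^i}+\eps\,\partial_ia\cdot\nabla_y+t^{-1}\partial_{p^i}.
\]
The coefficients are bounded in $C^N$ by $C_N+\F_{N+3}$, and $g-g_{<K+1}$ is supported in $\Omega$. So \eqref{eq:fexp} follows from \eqref{eq:remainder} with $j=K$ and $n=N$. The $L^\infty$ estimates follow from the Sobolev embeddings in the variables $(y,p)$ and $w$.
\end{proof}

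\begin{proof}[Proof of Theorem \ref{thm:main2}]
Estimate \eqref{eq:rate} follows from the case $j=0$ of \eqref{eq:remainder} and the Sobolev embedding. By Proposition \ref{prop:g}, only the bound on $|y|$ in \eqref{eq:support} is left. Write $V=V[h]$. For $n=2$ the commutators in \eqref{eq:identity} have $L^2$ norm at most $C\|V\|_{C^2}\|h\|_2\leq C\|V\|_6\|h\|_2$, so \eqref{eq:V6} gives $\|h\|_{2,T_0}\leq C\|f_\infty\|_2$. By \eqref{eq:Ampere},
\[
\|a-E\|_{L^\infty}\leq C\|a-E\|_2\leq CM\eps\|f_\infty\|_2.
\]
Since also $\|\nabla a\|_{L^\infty}\leq C\|f_\infty\|_3$, the $q$ component of $V$ is bounded by $CM\eps^2\|f_\infty\|_3$. Every characteristic on which $h\neq0$ tends to a point of $\supp f_\infty$. Hence, on the support of $h$, one has $|q|\leq B+Cc\|f_\infty\|_3$ and, by \eqref{eq:displacement}, $|y-q|\leq Cc\|f_\infty\|_3$. For small $c$ this gives \eqref{eq:support}.
\end{proof}

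\begin{proof}[Proof of Theorems \ref{thm:uniq2} and \ref{thm:uniq}]
The solution $f'$ is constant along characteristics, and hence bounded. Pointwise convergence of $g'$ therefore implies convergence in $L^2$. Let $h'=g'\circ\Phi_t^{-1}$. By \eqref{eq:displacement} its support lies in a bounded set independent of $t$. Moreover $\|h'-h\|_{L^2(\R^6)}=\|g'-g\|_{L^2(\R^6)}\to0$, so that $h'(t)\to f_\infty$ in $L^2$.

Enlarge $\Omega$ so that it contains the support of $h'$. Propositions \ref{prop:difference} and \ref{prop:Ampere} and estimate \eqref{eq:Vlow} do not use the smallness of $c$, and remain valid with different constants. By Proposition \ref{prop:Ampere} the field of $h'$ is $E[h']$, so $h'$ is transported by $V[h']$. Proposition \ref{prop:difference} and \eqref{eq:Vlow} then give, for some constant $C'$,
\[
\|h-h'\|_{0,t}\leq C'\int_t^\infty\eps(\tau)^2\,\|h-h'\|_{0,\tau}\,d\tau,\qquad t\geq T.
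\]
By the Gr\"onwall inequality, $h=h'$.
\end{proof}

\end{document}
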